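\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\SFOP}{\mathrm{SFOP}}
\newcommand{\srd}{\mathrm{srd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On independent strict orders and\\ the functional order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

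\begin{document}
\maketitle

\begin{abstract}
We prove a ternary version of Shelah's theorem that an unstable theory has the independence property or the strict order property. If a $2$-dependent theory has the functional order property $\FOP_2$, then $\FOP_2$ is witnessed by independent, strictly increasing chains of definable sets in one variable. Hence $\FOP_2$ and $\IP_2$ are equivalent when Shelah's invariant $\kappa^1_{\srd}(T)$ is not $\infty$, and in particular when $T$ does not have the strict order property.
\end{abstract}

\section{Introduction}
Shelah's dichotomy \cite[II.4.7]{shelah} says that instability has only two sources: a theory has the order property if and only if it has the independence property or the strict order property. So in a dependent theory an order can be replaced by a chain of definable sets. Shelah also introduced invariants $\kappa_{\mathrm{ird}}^m(T)$ and $\kappa_{\srd}^m(T)$, which count independent orders and independent chains in $m$ variables. Takeuchi and Tsuboi \cite{tt} proved that both are sub-additive. In this paper we show that independent orders give independent chains under an assumption much weaker than dependence.

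\medbreak
Two of the properties in the dichotomy have well established ternary versions. Shelah \cite{sh863} introduced $2$-dependence, the negation of $\IP_2$, and its basic theory was developed by Chernikov, Palac\'{\i}n and Takeuchi \cite{cpt}. The functional order property $\FOP_2$ was found by Terry and Wolf \cite{tw} in their work on hypergraph regularity. Abd Aldaim, Conant and Terry \cite{act} developed its negation as a ternary form of stability.

Abd Aldaim has conjectured that the dichotomy also has a ternary version: a theory should have $\FOP_2$ if and only if it has $\IP_2$ or a ternary strict order property, called SOP(2). Miguel-G\'omez \cite{mg} has shown that the local strengthening of this conjecture is false: there is a $2$-dependent formula with $\FOP_2$ such that no Boolean combination of its instances has SOP(2). Since Shelah's proof produces a Boolean combination, it cannot be carried over.

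\medbreak
We prove a ternary dichotomy for theories. A formula $\varphi(x;u,v)$ has $\FOP_2$ when there are parameters $a_i,b_j$ such that $x$ can cut the sequence $(\varphi(x;a_i,b_j))_{j\in\omega}$ at any place, independently for each $i$. These are infinitely many independent orders whose parameters form a product. We say that $\varphi$ has the \emph{strict functional order property} $\SFOP_2$ if, moreover, the sets $\varphi(\M;a_i,b_j)$ $(j\in\omega)$ form a chain for each $i$, and the orders of these chains can be prescribed arbitrarily. (See Definition \ref{def:props}.) Our results are the following.

\medbreak\noindent
{\bf Theorem A.} $T$ has $\FOP_2$ if and only if $T$ has $\IP_2$ or $\SFOP_2$.
\medbreak\noindent
{\bf Theorem B.} If $T$ is $2$-dependent and has $\FOP_2$, then some formula $\psi(x;u,v)$ with $|x|=1$ has $\SFOP_2$.
\medbreak\noindent
{\bf Theorem C.} Suppose $\kappa^1_{\srd}(T)<\infty$; for instance, suppose that $T$ does not have the strict order property. Then $T$ has $\FOP_2$ if and only if it has $\IP_2$.
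\medbreak

We know Abd Aldaim's conjecture only from the abstract of \cite{mg}, and have not compared the definition of SOP(2) with ours. Theorem A gives the substantial direction of the conjecture for every strict order property that follows from $\SFOP_2$. Example \ref{ex} shows that one cannot also require the sets belonging to different $a_i$ to be comparable in an arbitrary way.

\medbreak
The idea of the proof is as follows. Under $2$-dependence, an element can make only boundedly many independent cuts in an indiscernible array. So we can pass to an element to which no further cut can be added. We then try to split one of its cuts into two, one row of the array at a time. If this fails, a minimal failure gives a formula with $\SFOP_2$ (Theorem \ref{split}). If it always succeeds, we contradict maximality (Theorem \ref{main}). The main difficulty is that a formula which detects a cut may stop detecting it when the array is extended. Lemma \ref{prep} deals with this.

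Maximal families of cuts were used for dependent theories by Shelah \cite{sh900} and Simon \cite{simon1,simon2}. The cycles in the proof of Theorem \ref{split} are modelled on Shelah's properties $\mathrm{SOP}_n$ \cite{sh500}, and Lemma \ref{start} uses the method of collapsing indiscernibles from \cite{cpt,act}.

\section{Preliminaries}
Throughout, $T$ is a complete theory with monster model $\M$. Tuples are finite, and formulas may have parameters.

\begin{definition}\label{def:props}
Let $\varphi(x;u,v)$ be a formula.
\begin{enumerate}
\item $\varphi$ has $\IP_2$ if there are $a_i,b_j$ $(i,j\in\omega)$ such that for every $S\subset\omega^2$ some $c$ satisfies $\varphi(c;a_i,b_j)\Leftrightarrow(i,j)\in S$.
\item $\varphi$ has $\FOP_2$ if there are $a_i,b_j$ $(i,j\in\omega)$ such that for every $f:\omega\to\omega$ some $c_f$ satisfies $\varphi(c_f;a_i,b_j)\Leftrightarrow j\le f(i)$.
\item $\varphi$ has $\SFOP_2$ if, for every sequence $(<_i)_{i\in\omega}$ of linear orders on $\omega$, there are $a_i,b_j$ $(i,j\in\omega)$ such that:
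\begin{enumerate}
\item if $j<_ij'$, then $\varphi(\M;a_i,b_j)\subset\varphi(\M;a_i,b_{j'})$;
\item if $\eta_i$ is a final segment of $<_i$ for each $i$, then some $c$ satisfies $\varphi(c;a_i,b_j)\Leftrightarrow j\in\eta_i$.
\end{enumerate}
\end{enumerate}
$T$ has one of these properties if some formula has it. $T$ is \emph{$2$-dependent} if it does not have $\IP_2$.
\end{definition}

Parameters can be absorbed into $u$, so naming constants does not affect these properties of $T$.

Recall that an srd-pattern of width $\kappa$ consists of formulas $\varphi_i(x,b_{i,j})$ $(i<\kappa$, $j\in\omega)$ which define a strictly increasing chain for each $i$, and such that for every $\eta\in\omega^\kappa$ some $c$ satisfies $\varphi_i(c,b_{i,j})\Leftrightarrow j\ge\eta(i)$. The invariant $\kappa^m_{\srd}(T)$ is the least $\kappa$ for which there is no such pattern with $|x|=m$, or $\infty$ if there is no such $\kappa$.

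\begin{remark}\label{easy}
By (b), the inclusions in (a) are strict. Both $\IP_2$ and $\SFOP_2$ imply $\FOP_2$; for the latter, let each $<_i$ be the reverse order of $\omega$. If each $<_i$ is the usual order, $\SFOP_2$ gives an srd-pattern of width $\omega$ with a single formula. By compactness, $\kappa^{|x|}_{\srd}(T)=\infty$.
\end{remark}

We need one fact from Ramsey theory. Consider finite matrices with linearly ordered rows and columns, in which each column has a colour and each cell carries a label and a tuple of natural numbers. Colours and labels come from fixed finite sets, and the tuples have bounded length. Two matrices are \emph{similar} if they differ only by an order-preserving change of the numbers.

\begin{fact}\label{ramsey}
For every matrix $U$ and $k\in\omega$ there is a matrix $U'$ with the following property. If the submatrices of $U'$ are divided into $k$ classes, then $U'$ has a submatrix similar to $U$ in which similar submatrices lie in the same class.
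\end{fact}

Indeed, by the theorem of Ne\v set\v ril--R\"odl \cite{nr} and Abramson--Harrington \cite{ah}, the matrices with numbers below a given $N$ form a Ramsey class. So we can find a submatrix, containing all such matrices of size at most that of $U$, in which the class of a submatrix depends only on its contents. If $N$ is large, Ramsey's theorem for sets of numbers finishes the proof. Cells of $U'$ which cannot occur in a submatrix similar to $U$ may be changed freely.

\begin{example}\label{ex}
Let $T$ be the theory of the Fra\"{\i}ss\'e limit of the finite two-sorted structures in which each element $u$ of the first sort gives a linear order $<_u$ on the second. By quantifier elimination, there are $2^{O(n\log n)}$ types of a given length over $n$ elements. So $T$ is $2$-dependent. The formula $x<_uv$ has $\SFOP_2$.

However, there is no $\psi$ for which the sets $\psi(\M;a_i,b_j)$ can realize every linear order on the pairs $(i,j)$ by strict inclusion. Otherwise, by Fact \ref{ramsey} and compactness, we could assume that the type of a finite part of $(a_i),(b_j)$ depends only on the order induced on its pairs. Take two orders on a $2\times2$ matrix which differ by exchanging two consecutive, diagonally opposite cells. They give the same type to any three of the four tuples. Since the language is ternary, they give the same type to all four, a contradiction.
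\end{example}

We now describe the index structures of our indiscernible arrays. The basic one has rows, columns, and a linear order on the columns for each row. We also need to divide these orders into named intervals, and to let a column occupy several places in a row.

\begin{definition}
A \emph{frame} $\sigma$ consists of a linearly ordered set of \emph{levels} and a set of \emph{colours}. Each colour has a finite arity and a set of \emph{slots}, and each slot has a nonempty set of \emph{permitted} levels.

A \emph{$\sigma$-grid} has a set of rows and a set of coloured columns. Both are linearly ordered, by the \emph{index orders}. In each row, a column has one \emph{entry} for each slot of its colour. The entries in row $i$ are linearly ordered by $<_i$. Each entry has a permitted level, and levels are weakly increasing along $<_i$. A grid is \emph{finite} if it has finitely many rows and columns. A \emph{subgrid} is obtained by deleting rows and columns.
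\end{definition}

To a row $i$ we attach a tuple of variables $u_i$ of a fixed length. To a column $j$ we attach a tuple $v_j$ whose length is the arity of its colour.

\begin{definition}
A \emph{scheme} $\Pi$ for $\sigma$ over a set $P$ assigns to each finite $\sigma$-grid $G$ a set $\Pi_G$ of formulas over $P$, in the variables of $G$ and possibly a fixed tuple of \emph{extra} variables. The assignment must respect isomorphisms, and $\Pi_H\subset\Pi_G$ when $H$ is a subgrid of $G$. The scheme is \emph{consistent} if each $\Pi_G$ is. It is a \emph{template} if each $\Pi_G$ is a complete type.
\end{definition}

If a template has extra variables $x$, we often realize them by some $c$ and regard it as a template over $Pc$. We write $\bp|P$ for the part of $\bp$ over $P$ without extra variables. A scheme for some of the colours is applied to a grid through the subgrid having those colours. A realization of a template on a subgrid extends to the whole grid, and templates can be realized on infinite grids. The templates for $\sigma$ over $P$ in given extra variables form a compact space, since they are a closed subset of a product of type spaces.

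\begin{proposition}\label{extract}
Suppose that $\sigma$ satisfies the following condition:
\begin{itemize}
\item[$(\dagger)$] for each colour, apart from finitely many exceptional slots, each slot permits only one level, and these levels are distinct.
\end{itemize}
Then every consistent scheme $\Pi$ for $\sigma$ is contained in a template.
\end{proposition}

\begin{proof}
Any two finite grids embed in a third. So by compactness it suffices, given a finite grid $G$ and a finite set $\Phi$ of formulas, to realize $\Pi_G$ so that isomorphic subgrids agree on $\Phi$.

First suppose that $G$ involves finitely many slots. Code $G$ by a matrix $U$. The label of the cell $(i,j)$ lists the levels of the entries of $j$ in row $i$. Its tuple lists their positions when all entries of $G$ are ordered by row and then by $<_i$. Isomorphic subgrids have similar codes. Take $U'$ from Fact \ref{ramsey}, with cells appropriate to the colours of their columns. Decode it as a grid $G'$ by sorting each row by level and then by number, breaking ties arbitrarily. Realize $\Pi_{G'}$, and divide the subgrids of size at most that of $G$ according to $\Phi$. Fact \ref{ramsey} gives the required copy of $G$.

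In general, the exceptional slots use finitely many levels in $G$. At any other level, each column has at most one entry in a row. So only finitely many patterns occur at these levels, where a pattern records which colours are present and how the columns are ordered in each row. Keep one level for each pattern and construct $G'$ as above. Then restore the omitted levels in $G'$ by copying the level with the same pattern.
\end{proof}

We derive new schemes from old ones as follows. Suppose that each finite $\sigma$-grid $H$ is assigned a finite $\rho$-grid $H^+$, in a way that respects isomorphisms and subgrids. Suppose also that each variable of $H$ is identified with a variable, or a tuple of variables, of $H^+$. Then schemes for $\rho$ \emph{pull back} to schemes for $\sigma$. Rows and columns which occur in every $H^+$ are called \emph{frozen}. Their variables become extra variables. In the case of a template, we realize them and add them to the base.

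Two conventions shorten the description of $H^+$. When a column is \emph{replaced} by several columns, they take its place in the index order. Unless stated otherwise, each of its entries is replaced by their corresponding entries, in index order. When columns are \emph{appended}, they are put last in the index order. In a frozen row, each of their entries goes on top of a level fixed in advance for its slot, and these entries are ordered by index and then by a fixed order of slots.

The simplest case is a \emph{map of frames} $\sigma\to\rho$. It is weakly increasing on levels, sends colours to colours with the same arity and slots, and sends permitted levels to permitted levels. We usually use the same letter for a template and its pull-back along an evident map.

\begin{definition}
A \emph{cut} of a frame is a pair of consecutive levels. A template is \emph{flat} at a cut if the type of a grid never changes when one entry is raised from the lower level to the upper level, all orders being kept. If $\bp$ is a template over $Pc$, then $c$ \emph{sees} the cut if $\bp|P$ is flat there and $\bp$ is not. It sees the cut \emph{in} a colour if this holds for the restriction of $\bp$ to that colour.
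\end{definition}

For a set $K$ of levels of $\sigma$, let $\sigma^K$ be obtained by replacing each $l\in K$ by consecutive levels $l^-<l^+$, both permitted wherever $l$ was. A template for $\sigma^K$ is flat at all the cuts $(l^-,l^+)$ if and only if it is the pull-back of a template for $\sigma$.

\begin{definition}
A \emph{configuration} $\C=(P,\sigma,\bq,K,\Sigma)$ consists of the following:
\begin{enumerate}
\item a frame $\sigma$ satisfying $(\dagger)$, and a template $\bq$ for $\sigma$ over $P$ without extra variables;
\item a set $K$ of levels, called \emph{open}, such that each colour has only finitely many slots permitting an open level;
\item a scheme $\Sigma$ for $\sigma^K$ over $P$, in an extra variable $x$, such that $\bq\cup\Sigma$ is consistent.
\end{enumerate}
The other levels are \emph{closed}.
\end{definition}

Thus, given a realization of $\bq$, we may divide each open level anywhere in each row and find $x$ satisfying $\Sigma$. Here is the basic example of such a requirement. Suppose that a colour $B$ has exactly one slot at the open level $l$. Then $[\varphi,B]$ is the scheme saying that, for a column $j$ of colour $B$, the formula $\varphi(x,u_i,v_j)$ holds if and only if that entry of $j$ in row $i$ has level $l^+$.

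\begin{definition}
A \emph{display} of $\C$ consists of a template $\bp$ over $P'c$ for a frame $\rho$, where $P'\supset P$, and a map $f:\sigma^K\to\rho$, such that:
\begin{enumerate}
\item the pull-back of $\bp$ contains $\bq\cup\Sigma(c)$;
\item for each $l\in K$, the pair $(f(l^-),f(l^+))$ is a cut at which $\bp|P'$ is flat.
\end{enumerate}
These are the \emph{open cuts} of the display.
\end{definition}

\begin{lemma}\label{freeze}
Suppose that, in a display of $\C$, the tuple $c$ sees a cut $\gamma$. Then $\C$ extends to a configuration over a larger base, with one new colour $B$ and a new requirement $[\varphi,B]$. The colour $B$ has one slot, permitted at one open level. This level is $l$ if $\gamma$ is the open cut belonging to $l$, and otherwise it is a new level.
\end{lemma}

\begin{proof}
Choose a finite $\rho$-grid $G$, an entry $e$ of a column $j_0$ in a row $i_0$, and a formula $\chi(c,\dots)$ over $P'c$ which is false for $G$ and becomes true when $e$ is raised across $\gamma$. If a new level is needed, put it above all levels of $\sigma$.

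Let $H$ be a finite grid for the new frame with its open levels doubled. Form $H^+$ from $G$ by putting the rows of $H$ in place of $i_0$, replacing $j_0$ by the $B$-columns of $H$, and appending the other columns of $H$ with the colours given by $f$. The rest of $G$ is frozen. In a row of $H$, start with the order $<_{i_0}$, with $e$ removed and the other entries of $j_0$ replaced. Then insert the entries of $H$, the entry of a $B$-column serving as its copy of $e$. They receive the levels given by $f$ or by $\gamma$. Those belonging to the lower half of an open level go on top of their $\rho$-level, and those belonging to the upper half go to the bottom. Those at closed levels go directly above the latter. Within each of these groups, the order of $H$ is kept.

Let $P''$ consist of $P'$ and the frozen elements, and let $\varphi(x,u,v)$ be $\chi$ with these elements substituted. The frozen part together with one row and one $B$-column is a copy of $G$, with $e$ raised or not. So the pull-back of $\bp$ contains $\bq\cup\Sigma(c)\cup[\varphi,B](c)$. Raising an entry of $H$ within a doubled level raises one entry of $H^+$ across a cut where $\bp|P'$ is flat. Hence the part of the pull-back over $P''$ comes from a template for the undoubled frame, as required.
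\end{proof}

\section{Main Results}

Until the end of the proof of Theorem \ref{main}, we assume that $T$ is $2$-dependent and has $\FOP_2$.

\begin{lemma}\label{start}
There is a configuration with $|x|=1$, a single level, which is open, a single colour $B$ with one slot, and $\Sigma=[\varphi,B]$ for some $\varphi$.
\end{lemma}

\begin{proof}
Let $\xi$ have $\FOP_2$, witnessed by $a_i,b_j,c_f$. Given a finite matrix $F$ of natural numbers, attach $a_i$ to row $i$, and attach to column $j$ an element $c_f$ with $f(i)=F(i,j)$. Then the instance of $\xi$ given by $b_k$ defines the set of cells with value at least $k$. By Fact \ref{ramsey} and compactness, there are complete types $p_F$ in the row and column variables, for matrices $F$ with distinct values, with the following properties. They are compatible with submatrices, they depend only on the order of the cells, and they imply that every final segment of the cells is defined by an instance of $\xi$.

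If $p_F$ depended only on the size of $F$, we would have $\IP_2$. So there are $F,F'$ and a formula $\chi\in p_F\setminus p_{F'}$, where $F'$ is obtained by exchanging two consecutive values $F(i,j)<F(i',j')$. Interchanging rows and columns if necessary, assume $j\ne j'$.

Let $H$ be a finite grid with one colour, one slot and two levels. Form a matrix $H^+$ by replacing the rows $i,i'$ of $F$ by copies $i_k,i'_k$, for each row $k$ of $H$, and the column $j'$ by copies $j'_n$, for each column $n$ of $H$. (If $i=i'$, then $i_k=i'_k$.) Order the cells by the values of the underlying cells of $F$, treating the two exchanged cells as equal. Order the copies of any other cell lexicographically by their indices. Order the cells $(i_k,j)$ and $(i'_k,j'_n)$ first by $k$ and then by $<_k$, with $(i_k,j)$ between the two levels.

Attach to $k$ the variables of $i_k,i'_k$, and to $n$ those of $j'_n$. Let $c$ realize column $j$, and let $P$ consist of the other frozen elements. We obtain a template over $Pc$. Once column $j$ is deleted, $H^+$ does not depend on the levels in $H$. But $\chi$ detects the level of each entry. So $c$ sees the cut. Write $c=c_1\dots c_r$, and take the least $k$ such that the template is not flat over $Pc_1\dots c_k$. Now apply Lemma \ref{freeze} to $c_k$ over $Pc_1\dots c_{k-1}$, starting from the configuration with one open level and no colours.
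\end{proof}

From now on $|x|=1$. In the next lemma, the columns of colour $X$ are copies of $x$. The important point is item 3, which makes no assumption about the relation between $c$ and these columns.

\begin{lemma}\label{prep}
Let $(P,\sigma,\bq,K,\Sigma)$ be a configuration with $[\varphi,B]\subset\Sigma$, where $B$ has one slot, at the open level $s$. Then $\bq$ extends to a template $\br$ over some $P'\supset P$, with two new colours $X,Y$ and finitely many new levels, such that:
\begin{enumerate}
\item $X$ has arity $1$, and its slots are one at each level in $K$. The colour $Y$ has one slot at $s$, and finitely many slots at the new levels.
\item Let $j$ be an $X$-column, and divide each open level in each row at the entry of $j$. Then $v_j$ satisfies $\Sigma\cup[\varphi,Y]$.
\item Let $\bp$ be a template over $P'c$ for the colours $X,Y$ with $s$ doubled. If $\bp$ contains $\br\cup[\varphi,Y](c)$, then $c$ sees $(s^-,s^+)$ in the colour $X$.
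\end{enumerate}
\end{lemma}

\begin{proof}
Over a realization of $\bq$, elements satisfying $\Sigma$ can be chosen for the $X$-columns separately. So Proposition \ref{extract} gives a template $\br_0$ for $\sigma$ and $X$ in which each $X$-column satisfies $\Sigma$ as in item 2.

Consider extensions $\br_1$ of $\br_0$ to a base containing elements $c_1,\dots,c_N$, with the following property:
\begin{itemize}
\item[$(*)$] Take a realization $(a_i),(x_j)$ of $\br_1$ on a finite grid of colour $X$. Choose a gap among the entries at level $s$ in each row, and a set $S$ of pairs $(i,k)$, where $i$ is a row and $1\le k\le N$. Then there is $y$ such that $\varphi(x_j,a_i,y)$ holds exactly when $j$ is below the gap in row $i$, and $\varphi(c_k,a_i,y)$ holds exactly when $(i,k)\in S$.
\end{itemize}
For $N=0$, the template $\br_0$ has this property, since we can add a $B$-column in the gaps. By $2$-dependence, with $y$ as the object variable, the possible values of $N$ are bounded. Choose $\br_1$ with $N$ maximal, and let $P'$ be its base.

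Give $Y$ a slot at $s$ and $N$ further slots, each with two new permitted levels of its own. A $Y$-column then specifies gaps and a set $S$. Require it to behave like $y$ in $(*)$. The $Y$-columns can be realized separately, so Proposition \ref{extract} gives a template $\br\supset\br_1$ satisfying 1 and 2.

Suppose that 3 fails for $\bp$. Then the restriction of $\bp$ to $X$ is flat, so it gives a template over $P'c$ for the colour $X$ with $s$ undoubled. This template satisfies $(*)$ with $c_{N+1}=c$. Indeed, add a $Y$-column coding the gaps and the first $N$ parts of $S$. In row $i$, divide $s$ directly below its entry if $(i,N+1)\in S$, and directly above it otherwise. A realization of $\bp$ on this grid supplies $y$. Finally, this template agrees with $\br_1$ over $P'$, so their union is consistent and is contained in a template for $\sigma$ and $X$. This contradicts the maximality of $N$.
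\end{proof}

Apply Lemma \ref{prep} to the configuration of Lemma \ref{start}, and name the resulting base by constants. Denote the formula by $\varphi_0$, the new colours by $X_0,Y_0$, and the template for these two colours by $\Omega$.

Our configurations will now have a distinguished finite set of levels, called the \emph{line}. Its endpoints $\bot<\top$ are closed. They will have the colour $Y_0$, with its first slot permitted at $\bot$ and $\top$, and finitely many \emph{standard} colours. A standard colour has arity $1$ and one slot, permitted only on the line. We require that, on $Y_0$ and the standard colours, the template restricted to $\emptyset$ is the pull-back of $\Omega$. Here the line is collapsed to one level, and each standard colour is sent to $X_0$. Let $\Sigma_0$ be $[\varphi_0,Y_0]$, with $\bot,\top$ as the lower and upper level.

A \emph{test} is a triple $\delta=(H,e,\chi)$. Here $H$ is a finite grid of colour $X_0$ with levels $\bot,\top$, except that one entry $e$ has no level assigned and lies between the two levels of its row. The formula $\chi$ is over $\emptyset$, in $x$ and the variables of $H$. For a standard colour $C$ and levels $l<l'$ of the line, let $[\delta;C,l,l']$ be the following scheme: $\chi$ is false on each copy of $H$ in colour $C$ with $e$ at level $l$, and true on each copy with $e$ at level $l'$.

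\begin{lemma}\label{tests}
There is a finite set $\Delta$ of tests with the following property. Let $\bp$ be a template as above in the extra variable $x$, containing $\Sigma_0$, and let $R$ be a standard colour permitted on the whole line. Then $\bp$ contains $[\delta;R,l,l']$ for some $\delta\in\Delta$ and some consecutive levels $l<l'$ of the line.
\end{lemma}

\begin{proof}
First consider only the colours $Y_0,R$, the line $\{\bot,\top\}$ and the empty base. The templates in question form a compact space. By item 3 of Lemma \ref{prep}, it is covered by the open conditions $[\delta;R,\bot,\top]$. Let $\Delta$ give a finite subcover. In general, restrict $\bp$ to this case to find $\delta\in\Delta$, and move $e$ along the line from $\bot$ to $\top$. At some step $\chi$ changes from false to true.
\end{proof}

\begin{definition}
A configuration $\C$ is \emph{alive} at an open level $s$ of its line if the following hold.
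\begin{enumerate}
\item A standard colour $R$ is permitted on the whole line, and no other colour is permitted at $s$. The scheme $\Sigma$ contains $\Sigma_0$ and does not involve $R$.
\item $\C$ extends to a configuration $\C'$ by adding a standard colour $C$, permitted at $\bot,s,\top$, and a requirement $[\delta;C,s^-,s^+]$ with $\delta\in\Delta$.
\end{enumerate}
We call $\C'$ a \emph{witness}. We say that $\C$ is \emph{maximal} at $s$ if it is alive at $s$ and, in every display of every witness, $c$ sees only open cuts.
\end{definition}

\begin{lemma}\label{max}
A configuration which is alive at $s$ extends to one which is maximal at $s$. The extension only enlarges the base and adds open levels, colours at these new levels, and requirements on these colours.
\end{lemma}

\begin{proof}
If the configuration is not maximal, apply Lemma \ref{freeze} to a display of a witness, and then omit the colour $C$. The result is still alive at $s$, and it has a new open level with a requirement $[\varphi,B]$. Repeat this, taking unions at limit stages.

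A union is alive at $s$. Indeed, since $\Delta$ is finite, one $\delta$ occurs in witnesses at cofinally many stages. Take the limit of the templates of these witnesses along an ultrafilter containing all final segments. This gives a witness for the union, because each finite part of the required consistency holds at some stage.

Suppose that the process continues for $|T|^+$ steps. Then infinitely many of the formulas $\varphi$ are instances of one formula $\varphi'(x,u,v,z)$ without parameters. Take infinitely many rows, and one column of each of the corresponding colours. These columns lie at different open levels. So $x$ can realize any pattern of truth values on the pairs of a row and a column. Hence $\varphi'(x;u,vz)$ has $\IP_2$, a contradiction.
\end{proof}

\begin{definition}
Let $\C'=(P,\sigma,\bq,K,\Sigma)$ be a configuration and $s\in K$. A \emph{splitting} of $\C'$ at $s$ consists of the following.
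\begin{enumerate}
\item A frame $\sigma'$ satisfying $(\dagger)$, obtained from $\sigma$ by adding closed levels and two colours $B_1,B_2$. Each $B_k$ has one slot at $s$, and any other slots are at the new levels.
\item A template $\bq'\supset\bq$ for $\sigma'$ over some $P'\supset P$.
\item A template over $P'c$ containing $\bq'\cup\Sigma(c)$, for the frame obtained from $(\sigma')^K$ by inserting levels $h_1<h_2$ between $s^-$ and $s^+$, with $h_k$ permitted only for $B_k$. In it, $c$ sees $(s^-,h_1)$ in $B_1$ and sees $(h_2,s^+)$ in $B_2$.
\end{enumerate}
In item 3, $\bq'$ is pulled back by sending $s^-,h_1,h_2,s^+$ to $s$.
\end{definition}

\begin{theorem}\label{split}
Let $\C$ be maximal at $s$, with a witness $\C'=(P,\sigma,\bq,K,\Sigma)$. Then $\C'$ has a splitting at $s$, or some formula $\psi(x;u,v)$ with $|x|=1$ has $\SFOP_2$.
\end{theorem}

\begin{proof}
In a template containing $\bq\cup\Sigma$, the element $x$ sees $(s^-,s^+)$, because of the test. So Lemma \ref{freeze} adds a colour $B$ at $s$ and a requirement $[\varphi,B]$. Apply Lemma \ref{prep} to obtain $X$, $Y$, and $\br$ over $P'$. Call the colours of $\sigma$, together with $B$ and $Y$, the \emph{old} colours.

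Define a frame $\tau$ as follows. Take the frame of $\br$, double the levels in $K$, and insert \emph{middle} levels $m_0<\dots<m_4$ between $s^-$ and $s^+$. These are not permitted for old colours. Replace $X$ by five copies $W_0,\dots,W_4$. The slot of $W_n$ at $s$ permits $s^-,m_n,s^+$, and its slot at any other $l\in K$ permits only $l^-$. Let $\Pi$ be the scheme for $\tau$ in the extra variable $x$ which says the following.
\begin{itemize}
\item[(T1)] For each $n<4$, the columns of the old colours and of $W_n,W_{n+1}$ realize $\br$.
\item[(T2)] The columns of the old colours and of $W_0$, together with $x$, realize $\br$. Here $x$ is regarded as a last $X$-column, whose entry in each $l\in K$ lies directly above the level $l^-$.
\item[(T3)] The same holds for $W_4$, with the entry of $x$ directly below $l^+$.
\end{itemize}
In these conditions all parts of an open level are identified again, and each $W_n$ is read as $X$. Call a row \emph{twisted} if it has an entry at a middle level. In such a row, $\Pi$ describes a cycle $x<m_0<\dots<m_4<x$. If $G$ has no twisted rows, then $\Pi_G$ is consistent, since we can realize $\br$ on all of $G$ together with $x$.

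\medbreak\noindent
{\bf Case 1:} $\Pi$ is consistent.
Extend it to a template over $P'c$. By (T2), $c$ satisfies $\Sigma\cup[\varphi,Y]$. Fix $n$. By (T1) and item 3 of Lemma \ref{prep}, raising some entry from $s^-$ to $s^+$ changes the type of some grid of colour $W_n$. So a change occurs either in a raise from $s^-$ to $m_n$, or in a raise from $m_n$ to $s^+$. By (T2) the second is impossible for $n=0$, and by (T3) the first is impossible for $n=4$. Hence, for some $n<4$, the first happens for $W_n$ and the second for $W_{n+1}$.

Take $B_1,B_2,h_1,h_2$ to be $W_n,W_{n+1},m_n,m_{n+1}$. For each $l\in K\setminus\{s\}$, move the corresponding slots of $B_1,B_2$ to a new closed level directly below $l$, which is mapped to $l^-$ in $\tau$. By (T1), the pull-backs of $\br$ and of our template form a splitting.

\medbreak\noindent
{\bf Case 2:} $\Pi$ is inconsistent.
Choose a finite grid $G$ with $\Pi_G$ inconsistent and with as few twisted rows as possible. Let $i_0$ be a twisted row, and let $d$ be the set of columns of $G$ with old colours.

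We \emph{unfold} $G$ at $i_0$ over $d$, in the following sense. Subdivide the parts of the open levels at the entries of $d$ in row $i_0$, so that $k$ entries give $k+1$ pieces. Keep the old colours, and introduce one colour for each column $w\notin d$ of $G$, with the slots of $w$. A slot permits all pieces of the levels it permitted before. For a grid $H$ in this frame, form $H^+$ from $G$ as follows. Put the rows of $H$ in place of $i_0$, replace each $w\notin d$ by the columns of colour $w$, and append the columns with old colours. In a row of $H$, insert the entries of $d$ between the pieces and at the bottom of the closed levels, ordered as in $i_0$. The columns in $d$ and the other rows of $G$ are frozen.

Let $\tau^*$ be the unfolded frame with the middle levels deleted. It satisfies $(\dagger)$, since $d$ has only finitely many entries in the open levels of row $i_0$. If $H$ is a $\tau^*$-grid, then $H^+$ has fewer twisted rows than $G$. So the pull-back of $\Pi$ is consistent. Extend it to a template $\bp$ over $P''c$, where $P''$ consists of $P'$ and the frozen elements. Say that the colour $w$ has \emph{kind} $n$ if $w$ had colour $W_n$. For $l\in K$, let $\gamma_l$ be the cut between the top piece of $l^-$ and the bottom piece of $l^+$.

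\medbreak\noindent
{\bf Claim 1.} $\bp|P''$ is flat at each $\gamma_l$.

\smallbreak
Suppose not. Take a finite $\tau^*$-grid $G_1$ and an entry, of a column $j_1$ in a row $i_1$, whose raising across $\gamma_l$ changes the type over $P''$. Choose $n$ such that $j_1$ has an old colour or has kind $n$. Let $z_1,\dots,z_r$ be the columns of $G_1$ of the other four kinds. Unfold $G_1$ at $i_1$ over these columns, and let $\bp'$ be the pull-back of $\bp|P''$. We keep the name $\gamma_l$ for the corresponding cut. Let $P_k$ consist of $P''$, the newly frozen rows, and the elements realizing $z_1,\dots,z_k$.

Then $\bp'|P_0$ is flat at $\gamma_l$ by (T1), since it involves only old colours and kind $n$. On the other hand, $\bp'|P_r$ is not flat there, since $G_1=H^+$ for a grid $H$ with one row. Take the least $k$ such that $\bp'|P_k$ is not flat at $\gamma_l$. Thus $z_k$ sees $\gamma_l$ over $P_{k-1}$.

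In row $i_1$, the column $z_k$ has one entry in each open level, and each of these entries has created a cut. The template $\bp'|P_{k-1}$ is flat at these cuts, since they disappear when $z_k$ is deleted. For each $t\in K$, map $t^-,t^+$ to the two pieces adjacent to the entry of $z_k$ in $t$. Map the closed levels and the colours of $\sigma$ to themselves. By (T1) and item 2 of Lemma \ref{prep}, this makes $\bp'|P_k$ a display of $\C'$ with the element $z_k$. The cut $\gamma_l$ is not one of its open cuts. This contradicts the maximality of $\C$, and proves Claim 1.

\medbreak\noindent
{\bf Claim 2.} The template $\bq$ extends to a template $\bq'$ over $P''$ with a new colour $E$, having one slot at $s$, and there are formulas $A_0,\dots,A_4$ in $(x,u,v)$ over $P''$, such that:
\begin{itemize}
\item[(D1)] If $j<_ij'$ are $E$-columns and $n<4$, then $\bq'$ implies
\[\forall x\,\bigl(A_n(x,u_i,v_j)\to A_{n+1}(x,u_i,v_{j'})\bigr).\]
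\item[(D2)] $\bq'\cup\Sigma$ is consistent with the scheme asserting $A_0$ for each $E$-entry at level $s^+$ and $\neg A_4$ for each $E$-entry at level $s^-$.
\end{itemize}

Let $u$ be the variable of row $i_0$, and let $y_n$ list the variables of the $W_n$-columns of $G$. By compactness, $\Pi_G$ contains formulas $S_n(u,y_n,y_{n+1})$ from (T1), $U(x,u,y_0)$ from (T2), and $V(x,u,y_4)$ from (T3), whose conjunction is inconsistent. Here we have substituted the frozen elements. Put
\[
A_0=U,\qquad A_{n+1}=\exists y_n\,(A_n\wedge S_n).
\]
Then $V$ implies $\neg A_4$. Regard each $A_n$ as a formula in $x$, $u$ and $v=y_0\dots y_4$, and give $E$ the arity $|v|$.

Take a grid for $\sigma$ and $E$, with the levels in $K$ doubled. We turn it into a $\tau^*$-grid. Each $E$-column $j$ becomes a block of columns $(w,j)$, one of colour $w$ for each column $w\notin d$ of $G$. Consider the entries of $w$ in row $i_0$.
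\begin{itemize}
\item If such an entry is not at a middle level, then in every row the corresponding entry of $(w,j)$ goes to the piece containing it. These entries are ordered first as in $i_0$ and then by the index of $j$.
\item The entries of the block which correspond to middle entries together take the place of the entry of $j$. They are ordered as in $i_0$.
\end{itemize}
The entries of the given grid at $l^-$ go on top of the top piece of $l^-$, and those at $l^+$ go to the bottom of the bottom piece of $l^+$. Entries at closed levels stay where they are. Pull back $\bp$. By Claim 1, the part over $P''$ comes from a template $\bq'$ for the undoubled frame.

Suppose $j<_ij'$. In the resulting $\tau$-grid, take the frozen part, the row $i$, the columns $(w,j)$ of kind $n$, and the columns $(w',j')$ of kind $n+1$. When the parts of $s$ are identified, this subgrid is isomorphic to the corresponding subgrid of $G$. By (T1) it satisfies $S_n$, which gives (D1). In the same way, (T2) shows that $c$ satisfies $U$ for an $E$-entry at $s^+$, and (T3) shows that it satisfies $V$ for an $E$-entry at $s^-$. It also satisfies $\Sigma$, by (T2). This gives (D2), and proves Claim 2.

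\medbreak
We now ask in how many rows $A_2$ can fail to be monotone. In the frame of $\bq'$, double the levels in $K$, and insert a level $h$ between $s^-$ and $s^+$ which is permitted only for $E$. Call this frame $\mu$.

A \emph{marked grid} is a finite $\mu$-grid with all $E$-entries at level $h$, together with the following data. Some $E$-entries are marked $-$ or $+$. Some rows are \emph{special}, and each special row $i$ has a triple $t_1,t_2,t_3$ of $E$-columns. We require:
\begin{itemize}
\item In each row, the entries marked $-$ precede those marked $+$. In a special row, its triple lies above the former and below the latter.
\item The triples are disjoint, and their columns carry no marks.
\item The triple of $i$ is convex in the index order and in each row. Its order is $t_1,t_2,t_3$ in row $i$, and $t_1,t_3,t_2$ in the index order and in all other rows.
\end{itemize}
The \emph{conditions} of a marked grid are $\bq'\cup\Sigma$, the formula $A_0$ for each entry marked $+$, the formula $\neg A_4$ for each entry marked $-$, and, for each special row $i$,
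\begin{equation}\label{viol}
\bigvee_{k=1,2}\bigl(A_2(x,u_i,v_{t_k})\wedge\neg A_2(x,u_i,v_{t_{k+1}})\bigr).
\end{equation}
If there are no special rows, the conditions are consistent by (D2): divide each row between its two kinds of marks.

\medbreak\noindent
{\bf Case 2a:} The conditions of every marked grid are consistent.
We show that $\bq'\cup\Sigma$ is consistent with the following scheme for $\mu$: the formula $A_3$ holds exactly for the $E$-entries at $h$ and $s^+$, and $A_1$ holds exactly for those at $s^+$.

Given a finite $\mu$-grid, delete its $E$-columns. Add five new $E$-columns for each row, so as to obtain a marked grid in which every row is special and has one mark of each kind. Realize its conditions. By (\ref{viol}), each row $i$ has columns $j_i<_ij_i'$ with $A_2$ true for $j_i$ and false for $j_i'$. Now put back the deleted columns, placing their entries at level $h$ between $j_i$ and $j'_i$, and extend the realization of $\bq'$. By (D1), $A_3$ is true above $j_i$ and false below the mark $-$. Similarly, $A_1$ is false below $j_i'$ and true above the mark $+$. This proves the consistency.

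In a template containing this scheme, $x$ sees both $(s^-,h)$ and $(h,s^+)$ in $E$. Sending $B_1,B_2$ to $E$ and $h_1,h_2$ to $h$, we obtain a splitting.

\medbreak\noindent
{\bf Case 2b:} Some marked grid has inconsistent conditions.
Choose such a grid $F$ with as few special rows as possible. Let $i^*$ be a special row, with variable $u$ and triple $t$. By compactness, a finite conjunction $\theta(x,u,z)$ of the conditions other than $\bq'$ and the instance of (\ref{viol}) for $i^*$ is inconsistent with these two. Here $z$ lists the variables of the other rows and of the columns outside $t$. The variables of $t$ do not occur in $\theta$, since $t$ carries no marks. We show that
\[
\psi(x;uz,v)=\theta(x,u,z)\wedge A_2(x,u,v)
\]
has $\SFOP_2$.

Let $<_i$ $(i\in\omega)$ be linear orders on $\omega$. Enlarge $\omega$ to a set $J$ as follows. For each $j\in\omega$ add four elements. In every $<_i$, two of them lie directly below $j$ and two directly above. In the index order, all four lie directly before $j$. Add also an element which is least in all orders. Form a grid $F^*$ from $F$ by putting rows $i\in\omega$ in place of $i^*$, and $J$ in place of $t$. In the other rows, $J$ has its index order. Row $i$ is a copy of row $i^*$, with $J$ ordered by $<_i$. Realize $\bq'$ on $F^*$. Let $a_i$, $b_j$ and $e$ realize row $i$, column $j$ and the tuple $z$.

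Suppose that $j<_ij'$, where $j,j'\in\omega$. If $j<j'$, let $(t_1,t_2)=(j,j')$, and let $t_3$ be an upper neighbour of $j'$. If $j>j'$, let $(t_2,t_3)=(j,j')$, and let $t_1$ be the least element of $J$. In either case, this triple, the row $i$ and the frozen part form a copy of $F$. So no realization of $\theta(x,a_i,e)$ satisfies (\ref{viol}) for this triple. Hence
\[
\psi(\M;a_ie,b_j)\subset\psi(\M;a_ie,b_{j'}).
\]

Next, let final segments $\eta_i$ of $(\omega,<_i)$ be given. Extend them to final segments of $J$ so that the four neighbours of $j$ are on the same side as $j$. In row $i$, mark the elements of $J$ in this segment $+$, and the other elements of $J$ $-$. Keep the remaining marks from $F$, and do not make the rows $i\in\omega$ special. Every finite subgrid containing the frozen part is then a marked grid with fewer special rows than $F$. So some $c$ satisfies all their conditions over our realization. In particular, $\theta(c,a_i,e)$ holds for all $i$. Applying (D1) twice, through the neighbours of $j$, we see that $A_2(c,a_i,b_j)$ holds if and only if $j\in\eta_i$. Thus $\psi$ has $\SFOP_2$.
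\end{proof}

A splitting does not yet contradict maximality, because the new cuts need not be detected by a test in $\Delta$. To overcome this, we split all the cuts in a largest family detected by such tests.

\begin{theorem}\label{main}
Some formula $\psi(x;u,v)$ with $|x|=1$ has $\SFOP_2$.
\end{theorem}

\begin{proof}
Suppose not. For $m\in\omega$, consider the frame with line $\bot<t_1<\dots<t_m<\top$, the colour $Y_0$, and standard colours $C_1,\dots,C_m$, where $C_k$ is permitted at $\bot,t_k,\top$. Take the pull-back of $\Omega$, and declare the $t_k$ open. Let $m$ be largest such that
\begin{equation}\label{mtests}
\Sigma_0\cup\bigcup_{1\le k\le m}[\delta_k;C_k,t_k^-,t_k^+]
\end{equation}
is consistent with this template for some $\delta_1,\dots,\delta_m\in\Delta$.

Such an $m$ exists. The value $0$ is possible by item 2 of Lemma \ref{prep}. Suppose that $n$ of the $\delta_k$ equal the same test $(H,e,\chi)$. Take $n$ consecutive copies of the rows of $H$, and a copy of its columns in each of these $n$ colours. Arrange that each block of rows and each block of columns form a copy of $H$, with $e$ at the corresponding $t_k$. The $n^2$ copies of $e$ can be assigned to the halves of their levels independently. So $x$ realizes every pattern of $\chi$ on the pairs of blocks. By $2$-dependence $n$ is bounded, and hence so is $m$.

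Double the $t_k$, and add a standard colour $R$ permitted on the whole line. Call this frame $\rho_0$, put $P_0=\emptyset$, and let $\bp_0$ be a template containing the pull-back of $\Omega$ and (\ref{mtests}). For $1\le k\le m$, we construct increasing frames $\rho_k$, increasing sets $P_k$, and templates $\bp_k$ over $P_k$ in the extra variable $x$, such that:
\begin{itemize}
\item $R$ is permitted on the whole line of $\rho_k$;
\item $\bp_k$ extends $\bp_{k-1}|P_{k-1}$, and extends $\bp_{k-1}$ on the colours other than $R$;
\item for $n>k$, the pair $(t_n^-,t_n^+)$ is a cut at which $\bp_k|P_k$ is flat.
\end{itemize}

Starting from $\rho_{k-1}$, merge $t_n^-,t_n^+$ into an open level $t_n$ for each $n>k$. Insert an open level $s_k$ in the line between $t_k^-$ and $t_k^+$, permitted only for $R$. All other levels are closed. By flatness, $\bp_{k-1}|P_{k-1}$ gives a template for this frame. As the requirement on $x$, take $\bp_{k-1}$ on the colours other than $R$. This configuration is alive at $s_k$: a witness is obtained by sending its new colour to $C_k$ and $s_k^\pm$ to $t_k^\pm$.

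By Lemma \ref{max}, extend it to a configuration $\C_k$ which is maximal at $s_k$. Choose a witness for $\C_k$, with colour $C'_k$ and test $\delta'_k$. By Theorem \ref{split}, the witness has a splitting. Let $P_k$ be its base, and let $\bq_k$ be its template without $x$. Let $\rho_k$ be the frame in which $s_k$ is divided into $s_k^-<h_1<h_2<s_k^+$, where we now put $h_1,h_2$ on the line and permit them for $R$ as well. The template $\bq_k$ is consistent with the splitting template restricted to the colours other than $R$. Let $\bp_k$ be a template containing both. This completes the construction.

By Lemma \ref{tests}, $\bp_m$ contains $[\delta;R,l,l']$ for some $\delta\in\Delta$ and consecutive levels $l<l'$ of the line.

\medbreak\noindent
{\bf Case 1:} The pair $l,l'$ is contained in no interval $[s_k^-,s_k^+]$.
The template $\bp_m$ also contains $\Sigma_0$ and each $[\delta_k';C'_k,s_k^-,s_k^+]$. The $m+1$ intervals involved meet at most in endpoints. Pulling back, we see that (\ref{mtests}) is consistent with $m+1$ tests, contrary to the choice of $m$.

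\medbreak\noindent
{\bf Case 2:} The pair $l,l'$ is contained in $[s_k^-,s_k^+]$.
Restrict $\bp_m$ to the frame $\rho_k$ and the base $P_k$, and realize $x$ by $c$. The part over $P_k$ is the pull-back of $\bq_k$. So it is flat at the three cuts inside $[s_k^-,s_k^+]$, and at the cuts belonging to the other open levels of $\C_k$.

Add to $\C_k$ a copy $C$ of $R$, permitted at $\bot,s_k,\top$, with the test $\delta$. Send $C$ to $R$, send $s_k^-,s_k^+$ to $l,l'$, and leave all other colours and levels fixed. The requirement of $\C_k$ does not involve the level $s_k$, so it holds in the pull-back. Thus we have a witness for $\C_k$ and a display of it. At least one of the cuts $(s_k^-,h_1)$ and $(h_2,s_k^+)$ differs from $(l,l')$, and so is not an open cut of this display. But $c$ sees both of them. This contradicts the maximality of $\C_k$.
\end{proof}

Theorem \ref{main} is Theorem B. We now drop the standing assumptions and deduce Theorems A and C.

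\begin{corollary}
Let $T$ be any complete theory.
\begin{enumerate}
\item $T$ has $\FOP_2$ if and only if it has $\IP_2$ or $\SFOP_2$.
\item If $T$ is $2$-dependent and has $\FOP_2$, then $\kappa^1_{\srd}(T)=\infty$. In particular, $T$ has the strict order property.
\end{enumerate}
\end{corollary}

\begin{proof}
Both items follow from Theorem \ref{main} and Remark \ref{easy}.
\end{proof}

\begin{remark}
We do not know whether the corresponding dichotomy holds for $\FOP_k$ and $\IP_k$ when $k\ge3$. The rows would then be indexed by a product of $k-1$ sets. In the proof of Theorem \ref{split}, we could no longer multiply one row of a minimal grid while freezing all the others.
\end{remark}

\end{document}
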